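\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\Ce}{\mathscr{C}_{\epsilon}}
\newcommand{\Ne}{\mathscr{N}_{\epsilon}}
\newcommand{\HN}{\mathsf{HN}_{\epsilon}}
\newcommand{\HC}{\mathsf{HC}_{\epsilon}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
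\newtheorem{Remark}[Theorem]{Remark}
\allowdisplaybreaks[1]

\begin{document}

\begin{center}
{\Large\bf Localization in entire cyclic homology\\[1mm] and the Chern character isomorphism}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a compact manifold $M$, Cacciatori and G\"uneysu constructed a Chern character from $\mathsf K^{-1}(M)$ to the odd homology of the Chen-normalized entire cyclic complex $\Ne(\Omega_{\IT}(M\times\IT))$. We prove that this map and its even analogue become isomorphisms after tensoring with $\IC$. More precisely, for every manifold $M$, compact or not, restriction to constant loops is a continuous homotopy equivalence from $\Ne(\Omega_{\IT}(M\times\IT))$ to the de Rham complex of $M$. It follows that every continuous cocycle on this complex satisfies a localization formula, and that for closed $M$ the equivariant Chen integral map is a quasi-isomorphism, whatever the fundamental group.
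\end{abstract}

Let $M$ be a closed manifold and $LM$ its smooth loop space, on which the circle $\IT$ acts by rotation. In the approach to localization on $LM$ that goes back to Getzler, Jones and Petrack \cite{gjp}, one replaces differential forms on $LM$ by entire cyclic chains. The two are related by the equivariant Chen integral map
$$
\rho:\big(\Ne(\Omega_{\IT}(M\times\IT)),b+B\big)\longrightarrow\big(\widehat\Omega(LM),d+P\big).
$$
Cacciatori and G\"uneysu \cite{cg} attach to a smooth map $g:M\to U(l)$ an odd cycle $\Ch^-(g)$, which $\rho$ sends to the odd Bismut-Chern character \cite{wilson}. Their main theorem states that, for compact $M$, this defines a group homomorphism
\begin{equation}\label{hom}
\mathsf K^{-1}(M)\longrightarrow \HN^-(\Omega_{\IT}(M\times\IT)),\qquad [g]\longmapsto[\Ch^-(g)].
\end{equation}

Since then, G\"uneysu and Ludewig \cite{gl} have constructed a cocycle from the Dirac operator of an even-dimensional spin manifold and proved a Duistermaat-Heckman formula for it by Getzler rescaling; see also \cite{hl,ly}. Miehe \cite{miehe} has constructed the odd cocycle, extended $\Ch^-(g)$ to locally convex differential graded algebras (DGAs), and identified the pairing of the two with a spectral flow. These works concern particular cycles and cocycles. To our knowledge the homology of the complex has not been determined. Restriction to constant loops shows that the kernel of (\ref{hom}) is the torsion subgroup, so the question is whether there are classes that do not come from K-theory.

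On $LM$ itself the answer is the fixed point theorem of Jones and Petrack \cite{jp}, but this does not transfer through $\rho$. The classical comparison theorem for Chen integrals concerns the uncompleted Hochschild complex of a simply connected manifold, and even there it does not survive all completions \cite{cv}. The computations of the periodic and local cyclic homology of $C^\infty(M)$ \cite{connes,pusch} concern other complexes, without Chen normalization.

The aim of this paper is to compute the homology. Our main results, Theorems \ref{main} and \ref{main2}, are as follows.
\begin{itemize}
\item For every manifold $M$, possibly noncompact and with boundary, restriction to constant loops is a continuous homotopy equivalence $\Ne(\Omega_{\IT}(M\times\IT))\to(\Omega(M),d)$. The same holds for the quotient complex used in \cite{gl,miehe}.
\item For compact $M$, the map (\ref{hom}) and its even analogue induce isomorphisms
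$$
\mathsf K^{-1}(M)\otimes\IC\;\cong\;\HN^-(\Omega_{\IT}(M\times\IT)),\qquad
\mathsf K^{0}(M)\otimes\IC\;\cong\;\HN^+(\Omega_{\IT}(M\times\IT)).
$$
\end{itemize}
Consequently every continuous cocycle localizes to $M$, and a localization formula holds for all cycles as soon as it holds for Chern characters (Corollary \ref{dh}). Together with \cite{jp}, the first result shows that $\rho$ is a quasi-isomorphism for every closed $M$ (Corollary \ref{chen}). In Section \ref{sharp} we show that the theorems fail without Chen normalization, and we find the exponents $a>0$ for which the entire weight $\sqrt{n!}$ can be replaced by $(n!)^a$.

The proof reduces to an open set $M\subset\IR^m$ with $m$ odd. We turn $\Ch^-$ into an operator on chains which depends on a parameter $y\in\IR^m$. For the Bott element $u(y)$, the integral of this operator over $y$ is homotopic to a nonzero multiple of the identity. We then deform $u(y)$ to a Bott element concentrated near the diagonal $y=x$. A rotation argument now allows us to evaluate the given chain at the constant loop $y$. The use of the Bott element as a duality class and the rotation argument are classical devices of K-theory, and the operator is built on the construction of Chern characters in \cite{gjp,cg}.

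\section{The Chen-normalized entire cyclic complex}

Linear spaces are over $\IC$. Manifolds are second countable and may have a boundary; in a product, at most one factor has one. A \emph{morphism} of Fr\'echet super complexes is a continuous even chain map, and $\simeq$ denotes homotopy through a continuous odd operator.

We follow the conventions of \cite{cg}. For a manifold $N$ put
$$
A(N):=\Omega_{\IT}(N\times\IT)=\Omega(N)\oplus\vartheta\,\Omega(N),\qquad
d_{\IT}(\alpha+\vartheta\beta)=d\alpha+\beta-\vartheta\, d\beta ,
$$
where $\vartheta$ has degree $-1$. This is a graded commutative Fr\'echet DGA. The space
$$
\mathscr C(N):=\bigoplus_{n\geq0}A(N)\otimes(A(N)/\IC1)^{\otimes n}
$$
is spanned by chains $\omega_0[\omega_1|\cdots|\omega_n]$ with homogeneous \emph{entries} $\omega_p=\alpha_p+\vartheta\beta_p$. The entries with $p\geq 1$ are called \emph{letters}. A word $v=\omega_1|\cdots|\omega_n$ has degree $|v|=\sum_p(|\omega_p|-1)$, so letters of odd degree do not contribute to signs. With $r_p=|\omega_0|+\dots+|\omega_p|-p$, one sets $\delta:=b+B$, where
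\begin{align*}
b(\omega_0[\omega_1|\cdots|\omega_n])={}&d_{\IT}\omega_0[\omega_1|\cdots|\omega_n]-\sum_{p=1}^n(-1)^{r_{p-1}}\omega_0[\cdots|d_{\IT}\omega_p|\cdots]\\
&-(-1)^{r_0}\omega_0\omega_1[\omega_2|\cdots|\omega_n]-\sum_{p=1}^{n-1}(-1)^{r_p}\omega_0[\cdots|\omega_p\omega_{p+1}|\cdots]\\
&+(-1)^{(|\omega_n|-1)r_{n-1}}\omega_n\omega_0[\omega_1|\cdots|\omega_{n-1}],\\
B(\omega_0[v])={}&\sum_{v=v'v''}(-1)^{(|\omega_0|+1+|v'|)|v''|}\,1[v''|\omega_0|v'].
\end{align*}
The last sum runs over the splittings of $v$ into two possibly empty words.

The entire complex $\Ce(N)$ is the completion of $\mathscr C(N)$ in the seminorms
\begin{equation}\label{kappa}
\kappa_\varepsilon(w)=\sum_{n\geq 0}\frac{\varepsilon_n(w_n)}{\sqrt{n!}}.
\end{equation}
Here $\varepsilon$ is a continuous seminorm on $A(N)$, which we may take to be additive over homogeneous components, and $\varepsilon_n$ is the induced projective tensor seminorm. Continuity can therefore be checked on elementary chains. Since $\varepsilon$ can be rescaled, factors of size $L^{n}$ and bounded changes of $n$ are harmless in such estimates.

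Let $\mathscr D_0(N)$ be the span of the chains with a letter in $C^\infty(N)$. Let $\mathscr D(N)$ be spanned by $\mathscr D_0(N)$ and the chains
\begin{equation}\label{rel}
(\cdots xf|y\cdots)+(\cdots x|df|y\cdots)-(\cdots x|fy\cdots),\qquad f\in C^\infty(N).
\end{equation}
Here $x=\omega_p$ and $y=\omega_{p+1}$ are consecutive entries, with $0\le p\le n$ and $\omega_{n+1}:=\omega_0$, and $df$ is inserted as a letter directly after $x$. The \emph{Chen-normalized entire cyclic complex} is the Fr\'echet super complex
$$
\Ne(N):=\Ne(\Omega_{\IT}(N\times\IT))=\Ce(N)/\overline{\mathscr D(N)}.
$$
We write $\HN^\pm(N)$ for its homology and $\HC^\pm(N)$ for that of $\Ce(N)$.

\begin{Remark}
As in the proof of \cite[Proposition 4.1]{cg}, and as in \cite{gl,miehe}, the element $f$ is a function on $N$. One cannot admit all elements of degree zero of $A(N)$: then $\rho$ would not descend to the quotient, and $\Ch^-(g)$ would vanish in it.
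\end{Remark}

Up to sign and modulo $\mathscr D_0$, the chain (\ref{rel}) equals $b(\cdots x|f|y\cdots)$. As $B\mathscr D_0\subset\mathscr D_0$, we obtain
\begin{equation}\label{gen}
\mathscr D=\mathscr D_0+\delta\mathscr D_0 .
\end{equation}
Thus a morphism defined on $\Ce(N)$ descends to $\Ne(N)$ once it vanishes on $\mathscr D_0(N)$.

For a word $v$ of length $n$, let $Sv$ be the sum of the $n+1$ words obtained by inserting the letter $\vartheta$. As in \cite{gl}, we consider the continuous operators
$$
S(\omega_0[v]):=\omega_0[Sv],\qquad \Theta(\omega_0[v]):=\vartheta\omega_0[v].
$$
The homotopy in the next lemma is a special case of the shuffle and cyclic shuffle products \cite{gjp,loday}.

\begin{Lemma}\label{S}
The operator $S$ is a morphism of $\Ne(N)$, and $-S\simeq\id$.
\end{Lemma}

\begin{proof}
Define a continuous odd operator on $\Ce(N)$ by
$$
E(\omega_0[v]):=\sum_{v=v'v''}(-1)^{(|\omega_0|+1+|v'|)|v''|}\,1[Sv''|\omega_0|v'].
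$$
A letter $1$ is zero, so $BE=EB=0$. Since $\vartheta$ is graded central and $d_\IT\vartheta=1$, we have $b\Theta+\Theta b=\id$.

Now expand $(bE+Eb)w$ for $w=\omega_0[v]$, and consider first the terms in which $b$ acts on the inserted letter $\vartheta$. Differentiating it gives zero. Its products with a letter of $v''$ from the left and from the right cancel. Its products with the initial entry $1$ sum to $-\Theta Bw$, and its products with $\omega_0$ sum to $-B\Theta w$.

The other terms are terms of $(bB+Bb)w$, with unchanged signs and with $\vartheta$ inserted. They cancel in the same pairs as in the identity $bB+Bb=0$, with one exception. The last term of $b(1[Sv|\omega_0])$ has no partner, because $\vartheta$ separates $1$ from $\omega_0$ in $1[\vartheta|\omega_0|v]$. It contributes $\omega_0[Sv]$. Hence $bE+Eb=S-\Theta B-B\Theta$, and
$$
\delta(\Theta+E)+(\Theta+E)\delta=\id+S .
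$$
In particular $S$ commutes with $\delta$. Both $S$ and $\Theta+E$ preserve $\mathscr D_0$, so by this identity and (\ref{gen}) they preserve $\mathscr D$.
\end{proof}

It is clear from (\ref{rel}) that $\Theta$ also acts on $\Ne(N)$. With $V:=\operatorname{im}\Theta+\operatorname{im}(\id+S)$ we put
$$
\Ne'(N):=\Ne(N)/\overline{V+\delta V}.
$$
This is the complex of \cite{gl}, as recalled in \cite[Section 2]{miehe}. The formal variable there is $-\vartheta$ and the differential is $b-B$; one passes between the two conventions by multiplying chains of degree $k$ by $(\sqrt{-1})^{k}$.

\section{Parameters and restriction to constant loops}

Let $(F,\delta)$ be a Fr\'echet super complex and $Y$ a manifold. An operator $Q$ on $F$ acts on the space $\Omega(Y;F)$ of smooth $F$-valued forms by $Q(\eta\otimes w)=(-1)^{|Q||\eta|}\eta\otimes Qw$. We give $\Omega(Y;F)$ the differential $D=d+\delta$. Define $\int_I:\Omega(\IR\times Y;F)\to\Omega(Y;F)$ by $\int_I(\xi'_s+ds\wedge\xi_s)=\int_0^1\xi_s\,ds$. Then
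\begin{equation}\label{stokes}
D\int_I\xi+\int_ID\xi=\xi|_{s=1}-\xi|_{s=0}.
\end{equation}

For a second manifold $X$ we have $A(Y\times X)=\Omega(Y;A(X))$, with the dense subalgebra $\Omega(Y)\otimes A(X)$. For $\eta_p\in\Omega(Y)$ and $a_p\in A(X)$ put
\begin{equation}\label{Pi}
\Pi\big(\eta_0a_0[\eta_1a_1|\cdots|\eta_na_n]\big):=(-1)^{\sum_{p\geq1}|\eta_p|(r_{p-1}+1)}\,\eta_0\cdots\eta_n\otimes a_0[a_1|\cdots|a_n],
\end{equation}
where the $r_p$ are formed from the $a_p$. This is the algebraic form of restriction to loops that are constant in $Y$. The following two rules can be read off from (\ref{Pi}).
\begin{itemize}
\item[(R1)] $\Pi$ annihilates every chain with a letter in $\Omega(Y)$.
\item[(R2)] Suppose a letter equals $\vartheta\beta$ with $\beta\in\Omega(Y)$, and either $\beta$ is even or all preceding letters have odd degree. Then the value of $\Pi$ is unchanged if this letter is replaced by $\vartheta$ and $\omega_0$ by $\omega_0\beta$.
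\end{itemize}

\begin{Lemma}\label{param}
a) Formula (\ref{Pi}) defines a morphism $\Pi:\Ne(Y\times X)\to\Omega(Y;\Ne(X))$. It is natural in $Y$ and commutes with $S$ and $\Theta$.\\
b) Smoothly homotopic maps $f_0,f_1:X\to N$ induce homotopic morphisms $\Ne(N)\to\Ne(X)$. The homotopy can be chosen to supercommute with $S$ and $\Theta$.
\end{Lemma}

\begin{proof}
a) For a compact set $K$ in a chart of $Y$, an integer $k$ and a seminorm $\nu$ on the space of values, put
$$
\Big\|\sum_Jdy^J\otimes\xi_J\Big\|_{K,k,\nu}:=\sum_J\sum_{|\gamma|\leq k}\frac1{\gamma!}\sup_K\nu(\partial^\gamma\xi_J).
$$
The Leibniz rule gives
$$
\|\Pi(\omega_0[\omega_1|\cdots|\omega_n])\|_{K,k,\varepsilon_n}\leq\prod_{p=0}^n\|\omega_p\|_{K,k,\varepsilon},
$$
so $\Pi$ extends continuously to $\Ce(Y\times X)\to\Omega(Y;\Ce(X))$.

The sign in (\ref{Pi}) is the Koszul sign for moving the $\eta_p$ to the left, when each letter is preceded by an odd suspension symbol. The operator $B$ and the product terms of $b$ are composed of multiplications, suspensions, desuspensions and permutations, with the same sign rule. They commute with $\Pi$ because $\Omega(Y)$ is graded central. The remaining terms of $b$ are the tensor product differential. By the Leibniz rule they give $d(\eta_0\cdots\eta_n)$ together with the corresponding terms of $b$ over $X$. Hence $\Pi\delta=D\Pi$, first on the dense subspace and then everywhere.

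If $w\in\mathscr D_0(Y\times X)$, then $\Pi w$ takes values in $\mathscr D_0(X)$, so $\Pi$ descends by (\ref{gen}). The other assertions follow directly from (\ref{Pi}).

b) Pullbacks are clearly morphisms. If $f:\IR\times X\to N$ is a homotopy, then $\int_I\Pi f^*$ is the required operator, by (\ref{stokes}).
\end{proof}

We next compute the complex of a point. Here $\mathscr D(\pt)=0$, and $\mathscr C(\pt)$ has the basis $e_n=1[\vartheta^{\otimes n}]$, $o_n=\vartheta[\vartheta^{\otimes n}]$, with
$$
\delta e_n=0,\qquad\delta o_n=e_n+(n+1)e_{n+1}.
$$
Send both $e_n$ and $o_n$ to $z^n/n!$. This identifies the even and the odd part of $\Ne(\pt)$ with the space of entire functions $f=\sum c_nz^n$ such that $\sum|c_n|\sqrt{n!}\,L^n<\infty$ for all $L\geq1$. On the odd part, $\delta$ becomes multiplication by $1+z$. For $f$ in the even part put
$$
\ev f:=f(-1)\in\IC,\qquad hf:=\frac{f(z)-f(-1)}{1+z}\in\Ne^-(\pt),
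$$
and let $\ev$ and $h$ vanish on the odd part. Both maps are continuous, because $hz^n=\sum_{k<n}\pm z^k$ and the weights $\sqrt{n!}\,L^n$ are nondecreasing. Moreover
\begin{equation}\label{point}
\ev\circ\,\delta=0,\qquad \delta h+h\delta=\id-e_0\ev .
\end{equation}

\begin{Definition}
Let $q:\Ne(N)\to\Omega(N;\Ne(\pt))$ be the morphism $\Pi$ for $Y=N$ and $X=\pt$. The \emph{restriction to constant loops} is the morphism $\res:=\ev\circ\, q:\Ne(N)\to(\Omega(N),d)$. Explicitly,
\begin{equation}\label{res}
\res(\omega_0[\omega_1|\cdots|\omega_n])=\frac{(-1)^n}{n!}\,\alpha_0\beta_1\cdots\beta_n .
\end{equation}
\end{Definition}

The map $\res$ is natural in $N$. By (\ref{Pi}) and (\ref{res}),
\begin{equation}\label{resprop}
\res S=-\res,\qquad\res\Theta=0,\qquad\res_X\circ\,\Pi=\res_{Y\times X}.
\end{equation}
In particular $\res$ descends to $\Ne'(N)$. It has the continuous right inverse $\sigma(\alpha):=\alpha[\ ]$, which in general is not a chain map. Similarly, $q$ has the right inverse
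$$
\tilde\sigma(\alpha\otimes e_n):=\alpha[\vartheta^{\otimes n}],\qquad\tilde\sigma(\alpha\otimes o_n):=\alpha\vartheta[\vartheta^{\otimes n}].
$$
This map is continuous too. Indeed, if $\xi_n\in\Omega(N)$ is the coefficient of $e_n$ or $o_n$ in $\xi$, then $\sum_n\varepsilon(\xi_n)L^n/\sqrt{n!}\leq2\sup_n\varepsilon(\xi_n)(2L)^n/\sqrt{n!}$, and the supremum is a continuous seminorm in $\xi$. By (R1) and (R2),
\begin{equation}\label{sq}
\tilde\sigma q(\omega_0[\omega_1|\cdots|\omega_n])=\omega_0\beta_1\cdots\beta_n[\vartheta^{\otimes n}].
\end{equation}

\begin{Lemma}\label{factor}
Let $T:\Ne(N)\to F$ be a morphism with $T=T\tilde\sigma q$. Then $T\sigma:\Omega(N)\to F$ is a morphism, and $T\simeq T\sigma\res$ through the homotopy $T\tilde\sigma hq$.
\end{Lemma}

\begin{proof}
Put $J=T\tilde\sigma$. Since $Jq=T$ and $q$ is a surjective morphism, $J$ is a morphism. So is $T\sigma:\alpha\mapsto J(\alpha\otimes e_0)$. By (\ref{point}),
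$$
T-T\sigma\res=J(Dh+hD)q=\delta Jhq+Jhq\,\delta.\qedhere
$$
\end{proof}

\section{The odd Chern character as an operator on chains}

Let $\Phi=(\Phi_1,\dots,\Phi_l)$ be a tuple of smooth maps $Z\to M$. It defines the unital homomorphism of DGAs
$$
\varphi:A(M)\longrightarrow\mathrm{Mat}_l(A(Z)),\qquad\varphi(\omega)=\mathrm{diag}(\Phi_1^*\omega,\dots,\Phi_l^*\omega).
$$
A single map $\Psi$ will stand for the tuple $(\Psi,\dots,\Psi)$. We call an element of $\mathrm{Mat}_l(A(Z))$ \emph{$\Phi$-central} if it supercommutes with the image of $\varphi$. These elements form a sub-DGA. A matrix of functions $g$ is $\Phi$-central if, for all $a,b$, one has $\Phi_a=\Phi_b$ on the open set $\{g_{ab}\neq0\}$.

Let $C\in\mathrm{Mat}_l(\Omega^1(Z))$ be $\Phi$-central. Put $R_C=dC+C^2$ and $\mathcal A=\mathcal A_C:=C-\vartheta R_C$. Then $\mathcal A$ is $\Phi$-central of degree $1$, and the Bianchi identity gives
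\begin{equation}\label{mc}
d_\IT\mathcal A+\mathcal A^2=\vartheta\,(dR_C+[C,R_C])=0 .
\end{equation}
With the generalized trace $\Tr x^0[x^1|\cdots|x^n]=\sum x^0_{a_0a_1}[x^1_{a_1a_2}|\cdots|x^n_{a_na_0}]$, define
$$
\tau_{\Phi,C}(\omega_0[\omega_1|\cdots|\omega_n]):=\sum_{k_0,\dots,k_n\geq0}\Tr\,\varphi(\omega_0)\big[\mathcal A^{\otimes k_0}|\varphi(\omega_1)|\mathcal A^{\otimes k_1}|\cdots|\varphi(\omega_n)|\mathcal A^{\otimes k_n}\big].
$$
This is the usual twisting by a Maurer-Cartan element. Its value at $1$ is the even Chern character of $d+C$ from \cite{gjp,cg}. It is natural in $Z$ and additive under direct sums of pairs $(\Phi,C)$.

\begin{Proposition}\label{twist}
a) $\tau_{\Phi,C}$ is a morphism $\Ne(M)\to\Ne(Z)$ which commutes with $S$ and $\Theta$, and
\begin{equation}\label{restau}
\res\tau_{\Phi,C}(w)=\Tr\big(\varphi(\res w)\,e^{R_C}\big).
\end{equation}
b) If $g:Z\to U(l)$ is smooth and $\Phi$-central and $\omega_g:=g^{-1}dg$, then $\tau_{\Phi,\omega_g}=\tau_{\Phi,0}$ as maps $\Ne(M)\to\Ne(Z)$.
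\end{Proposition}

\begin{proof}
a) Given $\varepsilon$, choose $\varepsilon'$ and $L$ with $\varepsilon(\Phi_a^*\omega)\leq\varepsilon'(\omega)$ and $\varepsilon(\mathcal A_{ab})\leq L$. There are $\binom{n+k}{k}\leq2^{n+k}$ terms with $k_0+\dots+k_n=k$, and each is a sum of $l^{n+k+1}$ elementary chains. As $(n+k)!\geq n!\,k!$,
\begin{equation}\label{est}
\kappa_\varepsilon\big(\tau_{\Phi,C}(\omega_0[\omega_1|\cdots|\omega_n])\big)\leq\Big(\sum_{k\geq0}\frac{(2lL)^k}{\sqrt{k!}}\Big)\frac{1}{\sqrt{n!}}\prod_{p=0}^n2l\,\varepsilon'(\omega_p).
\end{equation}
The series vanishes if some letter $\omega_p$ equals $1$. So it converges absolutely and defines a continuous map $\Ce(M)\to\Ce(Z)$.

The generalized trace commutes with $b$ and $B$ \cite{loday}, and the letters $\mathcal A$ do not affect signs. Rotating a chain with inserted letters $\mathcal A$ gives the same terms as inserting these letters after rotating, so $\tau_{\Phi,C}$ commutes with $B$. It commutes with $S$ and $\Theta$ because $\varphi(\vartheta)$ is the scalar matrix $\vartheta$. In $b\tau_{\Phi,C}(w)$, the terms containing $d_\IT\mathcal A$ cancel those containing $\mathcal A^2$, by (\ref{mc}). The products of $\varphi(\omega_p)$ with a cyclically adjacent $\mathcal A$ combine to $\pm[\mathcal A,\varphi(\omega_p)]=0$. What remains is $\tau_{\Phi,C}(bw)$. Since $\mathscr D_0(M)$ is mapped into the closure of $\mathscr D_0(Z)$, the morphism descends.

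Finally, $R_C$ is even and $\Phi$-central. Hence the terms with $k$ insertions restrict to
$$
\binom{n+k}k\frac{(-1)^{n+k}}{(n+k)!}\Tr\big(\varphi(\alpha_0\beta_1\cdots\beta_n)(-R_C)^k\big),
$$
and summing over $k$ gives (\ref{restau}).

b) The connection $d+\omega_g$ is flat, so $\mathcal A=\omega_g$. Consider two cyclically consecutive matrix entries $x,y$ of a chain, keep all other entries fixed, and put
$$
W_0=\Tr(\cdots xg^{-1}|gy\cdots),\qquad W_k=\Tr(\cdots xg^{-1}|dg|\omega_g^{\otimes(k-1)}|y\cdots)\quad(k\geq1).
$$
If $x$ and $y$ are the same entry, then $W_0$ means $\Tr(gxg^{-1})[\ ]$. Under the trace, the relation (\ref{rel}) holds also for matrices $f$. Apply it with $f=g$ directly after $xg^{-1}$ in $(\cdots xg^{-1}|\omega_g^{\otimes k}|y\cdots)$. Since $g\omega_g=dg$, this gives
$$
\Tr(\cdots x|\omega_g^{\otimes k}|y\cdots)\equiv W_k-W_{k+1}\pmod{\mathscr D(Z)}.
$$
As in (\ref{est}), $W_k\to0$ in $\Ce(Z)$. So the sum of the left hand sides over $k\geq0$ equals $W_0$ in $\Ne(Z)$. By absolute convergence we may perform the sums over $k_0,\dots,k_n$ one after another in this way. This removes all inserted letters and replaces each $\varphi(\omega_p)$ by $g\varphi(\omega_p)g^{-1}=\varphi(\omega_p)$.
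\end{proof}

\begin{Definition}
Let $Z=Y\times X$, and let $g:Z\to U(l)$ be smooth and $\Phi$-central. Regard $s\omega_g$ as a $1$-form on $\IR\times Y\times X$, where $s$ is the coordinate of $\IR$, and put
$$
\Ch^-(\Phi,g):=\int_I\Pi\,\tau_{\Phi,s\omega_g}:\ \Ne(M)\longrightarrow\Omega(Y;\Ne(X)).
$$
Here $\Pi$ is taken with parameter manifold $\IR\times Y$.
\end{Definition}

This operator is odd and continuous. By (\ref{stokes}) and Proposition \ref{twist} b),
\begin{equation}\label{closed}
D\,\Ch^-(\Phi,g)+\Ch^-(\Phi,g)\,\delta=0 .
\end{equation}

\begin{Remark}\label{compare}
Take $Y=\pt$, $X=M$ and $\Phi=\id$. Then $\mathcal A_{s\omega_g}=\mathcal A^s-ds\wedge\mathcal B$, where $\mathcal A^s=s\omega_g+s(1-s)\vartheta\omega_g^2$ and $\mathcal B=-\vartheta\omega_g$. By (\ref{Pi}),
$$
\Ch^-(\id,g)(1)=\sum_{n\geq1}\sum_{k=1}^n\int_0^1\Tr\,1\big[(\mathcal A^s)^{\otimes(k-1)}|\mathcal B|(\mathcal A^s)^{\otimes(n-k)}\big]\,ds,
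$$
which is the chain $\Ch^-(g)$ of \cite{cg}. From (\ref{closed}) and (\ref{restau}) we recover that it is a cycle, with
\begin{equation}\label{resch}
\res\Ch^-(g)=\int_I\Tr e^{R_{s\omega_g}}=\sum_{j\geq0}\frac{(-1)^jj!}{(2j+1)!}\Tr\omega_g^{2j+1}=:\ch^-(g).
\end{equation}
The summation in the proof of Proposition \ref{twist} b) is needed here, since the individual chains $\Tr 1[\omega_g^{\otimes n}]$ need not vanish in $\Ne(M)$. For $n=1$ the Chen integral is $2\pi\sqrt{-1}$ times the winding number of $\det g$ along the loop.
\end{Remark}

For the rest of this section, $X$ has no boundary and $Y$ is an open subset of $\IR^m$ with $m$ odd. Let $\supp g$ be the closure of $\{g\neq1\}$. We call $(\Phi,g)$ a \emph{proper pair} if $g$ is $\Phi$-central and the projection $\supp g\to X$ is proper. For such a pair we put
$$
T(\Phi,g):=\int_Y\Ch^-(\Phi,g):\ \Ne(M)\longrightarrow\Ne(X).
$$

To see that the integral exists, fix a continuous seminorm $\varepsilon$ on $A(X)$. There is a compact set $K\subset X$ such that $\varepsilon$ annihilates all forms that vanish near $K$. Let $K'\subset Y$ be the projection of the compact set $\supp g\cap(Y\times K)$. Every term of $\Ch^-(\Phi,g)(w)$ contains a letter coming from $\mathcal A_{s\omega_g}$, since no other entry contains $ds$. For $y\notin K'$ this letter vanishes near $K$. Thus the integrand is supported in $K'$ when it is mapped to the Banach space associated with the quotient seminorm of $\kappa_\varepsilon$. The Fr\'echet space $\Ne(X)$ is the projective limit of these Banach spaces, and $K'$ does not depend on $w$. So the integral exists, is continuous in $w$, and obeys Stokes' theorem, which here reads $\int_YD=-\delta\int_Y$.

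For morphisms $T_0,T_1:\Ne(M)\to\Ne(X)$ we write $T_0\approx T_1$ if they are homotopic through an operator that maps $\ker\res$ into $\ker\res$ and supercommutes with $S$ and $\Theta$. This is an equivalence relation.

\begin{Proposition}\label{T}
a) $T(\Phi,g)$ is a morphism which commutes with $S$ and $\Theta$. It is additive under direct sums, and $T(\Phi,1)=0$.\\
b) Let $(\Phi,g)$ be a proper pair on $[0,1]\times Y\times X$, with restrictions $(\Phi^t,g^t)$ to $\{t\}\times Y\times X$. Then $T(\Phi^0,g^0)\approx T(\Phi^1,g^1)$.\\
c) Let $g:Y\times X\to U(l)$ be smooth with $\supp g\to X$ proper. If two smooth maps $\Psi,\Psi':Y\times X\to M$ agree on $\{g\neq1\}$, then $T(\Psi,g)\approx T(\Psi',g)$.
\end{Proposition}

\begin{proof}
a) Integrating (\ref{closed}) over $Y$ shows that $T(\Phi,g)$ commutes with $\delta$. The maps $\Pi$ and $\tau$ commute with $S$ and $\Theta$, while each of $\int_I$ and $\int_Y$ commutes with $S$ and anticommutes with $\Theta$. Additivity is inherited from $\tau$. If $g=1$, then no term contains $ds$.

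b) Pull the pair back by a smooth map $\IR\to[0,1]$ that fixes $0$ and $1$. Put $H=\int_Y\int_I\Ch^-(\Phi,g)$, where $\int_I$ now refers to $t$. The integral exists as above. By (\ref{stokes}) and (\ref{closed}),
$$
T(\Phi^0,g^0)-T(\Phi^1,g^1)=\delta H+H\delta .
$$
As in a), $H$ supercommutes with $S$ and $\Theta$. If $\res w=0$, then $\res Hw=0$ by (\ref{resprop}) and (\ref{restau}).

c) Let $\Phi$ consist of $l$ copies of $\Psi$ followed by $l$ copies of $\Psi'$. Let $O_t$ be the rotation of $\IC^l\oplus\IC^l$ through the angle $\pi t/2$, and put $g^t=O_t(g\oplus1)O_t^{-1}$. The off-diagonal blocks of $g^t$ are scalar multiples of $g-1$, so this family is $\Phi$-central. Its support is $[0,1]\times\supp g$. Hence a) and b) give
$$
T(\Psi,g)=T(\Phi,g\oplus1)\approx T(\Phi,1\oplus g)=T(\Psi',g).\qedhere
$$
\end{proof}

\section{Computation of $\HN^{\pm}(\Omega_\IT(M\times\IT))$}

We use the following theorem of Atiyah and Hirzebruch \cite{ah}: for a compact manifold $N$, the Chern character gives isomorphisms
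\begin{equation}\label{AH}
\mathsf K^0(N)\otimes\IC\cong\mathsf H^{+}(N),\qquad\mathsf K^{-1}(N)\otimes\IC\cong\mathsf H^{-}(N),
\end{equation}
where $\mathsf H^\pm$ denotes even and odd de Rham cohomology. Up to a nonzero constant in each degree, which is immaterial here, these maps are represented by the trace of the exponential of the curvature and by $\ch^-(g)$; see \cite{getzler,wilson} for the odd case.

\begin{Theorem}\label{main}
Let $M$ be any manifold, possibly noncompact and possibly with boundary.\\
a) There is a morphism $\ext:(\Omega(M),d)\to\Ne(M)$ with
$$
\ext\circ\res\simeq\id,\qquad\res\circ\ext\simeq\id .
$$
In particular, $\res$ induces isomorphisms $\HN^\pm(M)\cong\mathsf H^\pm(M)$.\\
b) The morphism $\res:\Ne'(M)\to\Omega(M)$ is a homotopy equivalence as well.
\end{Theorem}

\begin{proof}
a) By means of a collar, $M$ is smoothly homotopy equivalent to its interior. The interior is smoothly homotopy equivalent to a tubular neighbourhood in some $\IR^m$, and we can take $m=2k-1$ odd. By Lemma \ref{param} b) and the naturality of $\res$, we may therefore assume that $M$ is an open subset of $\IR^m$. We take $X=M$, write $(y,x)$ for points of $Y\times X$, and denote the projections by $\pr_Y$ and $\pr_X$.

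By (\ref{AH}) for the sphere $S^m$, there is a smooth map $S^m\to U(l)$ whose odd Chern character has nonzero integral. Compose it with a map of degree one that is constant outside a ball, and multiply by a constant matrix. We obtain a smooth map $u:\IR^m\to U(l)$ with
$$
\supp u\subset\{|y|\leq1\},\qquad c:=\int_{\IR^m}\ch^-(u)\neq0 .
$$

\emph{Step 1: the Bott element at the origin.} Let $Y=\IR^m$ and $g^0(y,x)=u(y)$. The entries of $C=s\omega_u$ and of $R_C$ are forms on the parameter manifold $\IR\times Y$. By (R1) and (R2), each inserted letter $\mathcal A_C$ may be replaced by the letter $\vartheta$ and a factor $-R_C$. The sum over all ways of inserting $j$ letters $\vartheta$ is $S^j/j!$. Therefore
$$
\Pi\,\tau_{\pr_X,C}(w)=\sum_{j\geq0}\frac1{j!}\Tr(R_C^j)\otimes(-S)^jw .
$$
Only $j=k$ contributes to the integral over $[0,1]\times\IR^m$, and so
\begin{equation}\label{step1}
T(\pr_X,g^0)=c\,(-S)^k .
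\end{equation}

\emph{Step 2: moving it to the diagonal.} Choose a smooth function $\lambda:M\to(0,\infty)$ such that, for each $x\in M$, the closed ball of radius $3\lambda(x)$ about $x$ lies in $M$. Put
$$
g^t(y,x)=u\Big(\frac{y-tx}{1-t+t\lambda(x)}\Big)\quad(0\leq t\leq1),\qquad g:=g^1 .
$$
The support of this family is proper over $X$. Hence Proposition \ref{T} b) gives
\begin{equation}\label{step2}
T(\pr_X,g^0)\approx T(\pr_X,g).
\end{equation}
Since $\supp g\subset\{|y-x|\leq\lambda(x)\}\subset M\times M$, the right hand side is unchanged if we replace $Y=\IR^m$ by $Y=M$. We do so from now on.

\emph{Step 3: replacing $x$ by $y$.} Choose a smooth function $\psi:\IR^m\to[0,1]$ with $\psi(v)=1$ for $|v|\leq2$ and $\psi(v)=0$ for $|v|\geq3$. The maps
$$
\Psi^t(y,x)=x+t\,\psi\Big(\frac{y-x}{\lambda(x)}\Big)(y-x)\qquad(0\leq t\leq1)
$$
take values in $M$. We have $\Psi^0=\pr_X$, and $\Psi^1=\pr_Y$ on $\supp g$. Parts b) and c) of Proposition \ref{T} give
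\begin{equation}\label{step3}
T(\pr_X,g)\approx T(\Psi^1,g)\approx T(\pr_Y,g).
\end{equation}
Put $T:=c^{-1}T(\pr_Y,g)$. By (\ref{step1})--(\ref{step3}),
\begin{equation}\label{total}
T-(-S)^k=\delta H+H\delta,
\end{equation}
where $H$ is continuous, preserves $\ker\res$, and supercommutes with $S$ and $\Theta$.

\emph{Step 4: the homotopy inverse.} In the series defining $T(\omega_0[\omega_1|\cdots|\omega_n])$, all the forms $\alpha_p$ and $\beta_p$ are pulled back from $Y$ and appear as scalar matrices. By (R1) we may discard $\alpha_p$ for $p\geq1$. The letter $\vartheta$ and the entries of $\mathcal A_{s\omega_g}$ have odd degree, so by (R2) we may move $\beta_1,\dots,\beta_n$, in this order, into the initial entry. In view of (\ref{sq}), this says that $T=T\tilde\sigma q$. By Lemma \ref{factor}, $\ext:=T\sigma$ is a morphism and $\ext\circ\res\simeq T$. Now (\ref{total}) and Lemma \ref{S} give
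$$
\ext\circ\res\simeq T\simeq(-S)^k\simeq\id .
$$
For the other composition, note that $\delta\sigma-\sigma d$ takes values in $\ker\res$. Hence $\res H\delta\sigma=\res H\sigma d$. Composing (\ref{total}) with $\res$ on the left and $\sigma$ on the right, and using (\ref{resprop}), we obtain
$$
\res\circ\ext-\id=d\,(\res H\sigma)+(\res H\sigma)\,d .
$$

b) A morphism that commutes with $S$ and $\Theta$ preserves $V$ and $\delta V$. A homotopy between two such morphisms that supercommutes with $S$ and $\Theta$ preserves $V$, and then the homotopy formula shows that it preserves $V+\delta V$. So the reduction to open subsets of $\IR^m$ and the identity (\ref{total}) descend to $\Ne'$, where $-S=\id$. The operator $\tilde\sigma h$ takes values in the closure of $\operatorname{im}\Theta$, and hence so does $T\tilde\sigma hq$. Lemma \ref{factor} therefore gives $T=\ext\circ\res$ on $\Ne'(M)$, and (\ref{total}) gives $\ext\circ\res\simeq\id$ there. The composition $\res\circ\ext$ is the same as in a).
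\end{proof}

We recall the even cycles of \cite{gjp}. For an idempotent $p\in\mathrm{Mat}_l(C^\infty(M))$ let $C=p\,dp-dp\,p$ and
$$
\Ch^+(p):=\sum_{n\geq0}\Tr\,p\big[\mathcal A_C^{\otimes n}\big]\in\Ne^+(M).
$$
One has $dp+[C,p]=0$, hence $[R_C,p]=0$ and $d_\IT p+[\mathcal A_C,p]=0$. With (\ref{mc}) this gives $b\,\Ch^+(p)=0$, while all terms of $B\,\Ch^+(p)$ lie in $\mathscr D_0(M)$. So $\Ch^+(p)$ is a cycle. Its restriction $\Tr(pe^{R_C})$ is a Chern character form of the bundle $\operatorname{im}p$.

\begin{Theorem}\label{main2}
Let $M$ be a compact manifold, possibly with boundary. Then $g\mapsto[\Ch^-(g)]$ and $p\mapsto[\Ch^+(p)]$ induce isomorphisms
$$
\mathsf K^{-1}(M)\otimes\IC\xrightarrow{\ \cong\ }\HN^-(M),\qquad\mathsf K^0(M)\otimes\IC\xrightarrow{\ \cong\ }\HN^+(M).
$$
In particular, every odd cycle in $\Ne(M)$ is the sum of a boundary and a finite linear combination of cycles $\Ch^-(g)$. Any cycle that restricts to $\ch^-(g)$ is homologous to $\Ch^-(g)$.
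\end{Theorem}

\begin{proof}
By (\ref{resch}) and the preceding paragraph, the two assignments are the isomorphisms (\ref{AH}) followed by the inverse of the isomorphism in Theorem \ref{main} a). The last assertion is the injectivity of $\res$ on homology.
\end{proof}

By a current we mean a continuous linear functional on $\Omega(M)$.

\begin{Corollary}\label{dh}
Let $M$ be a manifold and $\mu:\Ne(M)\to\IC$ a continuous linear functional with $\mu\circ\delta=0$.\\
a) There are a closed current $Z_\mu$, unique up to boundaries, and a continuous linear functional $\nu$ such that $\mu=Z_\mu\circ\res+\nu\circ\delta$. In particular, $\mu(w)=Z_\mu(\res w)$ for every cycle $w$.\\
b) Let $M$ be closed and oriented, and let $\eta$ be a closed form on $M$. If the formula
$$
\mu(w)=\int_M\eta\wedge\res w
$$
holds for all $w=\Ch^-(g)$, then it holds for all odd cycles $w$. If it holds for all $w=\Ch^+(p)$, then it holds for all even cycles $w$.
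\end{Corollary}

\begin{proof}
Part a) is the transpose of Theorem \ref{main} a), with $Z_\mu=\mu\circ\ext$. In b), both sides are linear functionals on homology, so Theorem \ref{main2} applies.
\end{proof}

In \cite{cg} the odd index formula is presented as a consequence of a localization formula for all cycles, conjectural at the time, in which $\eta$ is the $\hat A$-form. Part b) gives the converse implication. The corollary applies in particular to the Chen-normalized cocycles of \cite{gl,miehe} attached to arbitrary Fredholm modules over $\Omega(M)$, since these define cocycles on $\Ne'(M)$.

Now let $M$ be closed. Let $\phi_s$ be the rotation of loops, $\iota$ the contraction with its generator, $\mathrm{Av}=\int_0^1\phi_s^*\,ds$ and $P=\mathrm{Av}\circ\iota$. The space $\widehat\Omega(LM)$ is the completion of $\bigoplus_j\Omega^j(LM)$ in the seminorms obtained by pulling back to finite-dimensional manifolds. By \cite[Proposition 4.1]{cg}, the formula
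$$
\rho(\omega_0[\omega_1|\cdots|\omega_n])=\mathrm{Av}\int_{0\leq t_1\leq\dots\leq t_n\leq1}\alpha_0(0)\wedge\bigwedge_{p=1}^n\big(\iota\alpha_p(t_p)-\beta_p(t_p)\big)\,dt_1\cdots dt_n
$$
defines a continuous chain map $\Ne(M)\to(\widehat\Omega(LM),d+P)$, where $\alpha(t)$ is the pullback of $\alpha$ under evaluation at $t$. Write $\widehat{\mathsf H}^\pm_\IT(LM)$ for the homology of the target.

\begin{Corollary}\label{chen}
For every closed manifold $M$, the map $\rho$ induces isomorphisms $\HN^\pm(M)\cong\widehat{\mathsf H}^\pm_\IT(LM)$.
\end{Corollary}

\begin{proof}
Each $\Omega^j(LM)$ is complete \cite[Section 2.1]{hl}, and each seminorm involves finitely many degrees. So $\widehat\Omega(LM)=\prod_j\Omega^j(LM)$. This complex is the direct sum of the invariant forms and $\ker\mathrm{Av}$. The second summand is contractible: $P$ vanishes on it, and $Q=\int_0^1(1-s)\phi_s^*\iota\,ds$ commutes with $\mathrm{Av}$ and satisfies $dQ+Qd=\mathrm{Av}-\id$. The theorem of Jones and Petrack \cite[Theorem 2.1]{jp}, in the form stated in \cite[Section 2]{wilson}, says that restriction to constant loops is a quasi-isomorphism
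$$
\Big(\prod_j\Omega^j(LM)^\IT,d+\iota\Big)\longrightarrow(\Omega(M),d).
$$
Since $\rho(w)|_M=\res w$ by (\ref{res}), the claim follows from Theorem \ref{main}.
\end{proof}

\section{The role of the normalization and of the growth condition}\label{sharp}

The chain $\Ch^-(g)$ is closed modulo $\overline{\mathscr D(M)}$. We first show that, unless its class is zero, it cannot be corrected to a cycle of $\Ce(M)$.

\begin{Proposition}
For every nonempty manifold $M$, the image of $\HC(M)\to\HN(M)$ is spanned by the class of $1$. If $M$ is compact, then $[\Ch^-(g)]$ lifts to $\HC^-(M)$ if and only if $[g]\in\mathsf K^{-1}(M)$ is torsion.
\end{Proposition}

\begin{proof}
We use Quillen's calculus of cochains \cite{quillen}, in the way it is used in \cite{gl}. Fix $x_0\in M$, and let $\alpha(x_0)\in\IC$ denote the pullback of a form $\alpha$ to this point. Put $\Lambda=\Omega(\IR\times M)$ and define the even unital linear map
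$$
\ell:A(M)\longrightarrow\Lambda,\qquad\ell(\alpha+\vartheta\beta)=t\alpha+(1-t)\alpha(x_0).
$$
Let $b'$ be the bar differential on words in $A(M)$, so that $(-1)^{|\omega_0|}\omega_0[b'v]$ consists of the terms of $b(\omega_0[v])$ that leave $\omega_0$ alone. The $\Lambda$-valued linear functions on words form a DGA, with
$$
(f_1f_2)(v)=\sum_{v=v'v''}(-1)^{|f_2||v'|}f_1(v')f_2(v''),\qquad\partial f=d\circ f-(-1)^{|f|}f\circ b'.
$$
Let $\theta$ be the odd element given by $\ell$ on words of length one and by $0$ on all other words. Put $F=\partial\theta+\theta^2$ and $G=\exp F$. The only components of $F$ are
$$
F(x)=d\ell(x)-\ell(d_\IT x),\qquad F(x|y)=(-1)^{|x|}\big(\ell(xy)-\ell(x)\ell(y)\big),
$$
and they vanish if a letter equals $1$. So $\chi(\omega_0[v]):=\ell(\omega_0)G(v)$ is well defined on $\mathscr C(M)$. If $v$ has length $n$, then $G(v)$ is a sum of at most $2^n$ products of values of $F$, with coefficients at most $1/\lceil n/2\rceil!\leq2^{n/2}/\sqrt{n!}$. The topology of $\Lambda$ is given by submultiplicative seminorms, so $\chi$ extends continuously to $\Ce(M)$.

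The Bianchi identity $\partial F=F\theta-\theta F$ implies $\partial G=G\theta-\theta G$. For $w=\omega_0[\omega_1|\cdots|\omega_n]$ this gives
\begin{align*}
d\chi(w)-\chi(bw)={}&F(\omega_0)G(\omega_1|\cdots|\omega_n)+F(\omega_0|\omega_1)G(\omega_2|\cdots|\omega_n)\\
&+(-1)^{(|\omega_n|-1)(r_{n-1}+1)}F(\omega_n|\omega_0)G(\omega_1|\cdots|\omega_{n-1}),
\end{align*}
where the last two terms are absent for $n=0$. The right hand side equals $\chi(Bw)$. Indeed, a division of the cyclic word $\omega_0|\cdots|\omega_n$ into $j$ blocks occurs $j$ times in $\chi(Bw)$, each time with coefficient $1/j!$, and by graded commutativity of $\Lambda$ we may move the block containing $\omega_0$ to the front. Thus $\chi\delta=d\chi$.

If $w$ is a cycle of $\Ce(M)$, then $\chi(w)$ is a closed form on $\IR\times M$. It pulls back to $\res w$ at $t=1$ and to the constant $(\res w)(x_0)$ at $t=0$. So $\res w$ is cohomologous to a constant, and both claims follow from Theorems \ref{main} and \ref{main2}.
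\end{proof}

For $a>0$, let $\mathscr N_a(M)$ be defined like $\Ne(M)$, with $\sqrt{n!}$ replaced by $(n!)^a$ in (\ref{kappa}).

\begin{Proposition}
If $0<a\leq1$, then Theorems \ref{main} and \ref{main2} hold for $\mathscr N_a(M)$. If $a>1$, then $\mathscr N_a(M)$ is contractible.
\end{Proposition}

\begin{proof}
For every $a$, exponential factors and bounded changes of $n$ are harmless. Beyond this, the weight entered the proofs in two places. The estimate (\ref{est}), and likewise the convergence $W_k\to0$ and that of $\Ch^+(p)$, require $\sum_kL^k/(k!)^a<\infty$ for all $L$. This holds for $a>0$. The continuity of $\ev$ and $h$ requires the weights $(n!)^{1-a}L^n$ to be nondecreasing for $L\geq 1$. This holds for $a\leq1$, and the first claim follows.

Let $a>1$. On a chain of length $n$, the operator $S^j$ is a sum of $(n+j)!/n!$ terms of length $n+j$. Since $(n+j)!/n!\geq j!$, the modified seminorms satisfy
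$$
\kappa_\varepsilon(S^jw)\leq\varepsilon(\vartheta)^j\,(j!)^{1-a}\,\kappa_\varepsilon(w).
$$
So $\sum_j(-S)^j$ converges to a morphism inverse to $\id+S$. But $\id+S\simeq0$ by Lemma \ref{S}, whose proof is valid for every $a$. Hence $\id\simeq0$.
\end{proof}

\end{document}
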